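# Kicked Harper Model at Small ħ: Interference Barriers and Dynamical Localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove dynamical localization in the asymmetric kicked Harper model for every value of the renormalized kick $\bar K=K/(2\hbar)$. If $\bar L=L/(2\hbar)$ exceeds a threshold depending only on a bound for $\bar K$, then for almost every small $\hbar$ all quasi-energy states are exponentially localized and all moments of the momentum stay bounded. The decay rate has a positive lower bound independent of $\hbar$ and $L$. The result extends from the near-integrable regime to values of $L$ at which the classical map has no barrier to transport.

---

Quantum interference can confine a particle that classical chaos would carry arbitrarily far [1]. The kicked Harper model is a demanding test of this effect, since numerical work finds both localized and extended states in its chaotic regime [2,3]. Satija and Prosen [4] followed the model numerically to very small $\hbar$. For $L>K$ and fixed $\bar K$, they found that the state of quasi-energy zero stays localized while the classical barriers break and re-form, and they left the reason open. In this paper we prove localization for all quasi-energies, every $\bar K$ and all large $\bar L$.

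Bourgain [5] proved localization for the kicked rotor with weak kicks. Theorems for long-range quasi-periodic operators [6,7] likewise need hopping that is small, with a threshold depending on the potential. Recently Shi and Wen [8] treated the nearest-neighbor tangent version of the rotor at all couplings, and Jian, Shi and Yan [9] extended this to monotone potentials. Both works use a phase on which all site energies depend monotonically, and the kicked Harper model has no such parameter. To our knowledge, no localization theorem was available for it with kicks of arbitrary size $\bar K$, or uniformly in $L$.

The Hamiltonian is $L\cos p+K\cos q\sum_k\delta(t-k)$, and the classical map is
$$p'=p+K\sin q,\qquad q'=q-L\sin p'.$$
For large $L$ it has no barrier in momentum.

**Proposition 1.** *If $0<K\le1$ and $LK^2\ge1100$, some orbit satisfies $p_\nu\ge p_0+K\nu/2$ for all $\nu\ge0$.*

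*Proof.* Take an arc on which $q$ sweeps exactly $[\pi/6,\pi/2]$ modulo $2\pi$, while $p$ stays in an interval of length $K/4$. The kick raises $p$ by at least $K/2$, and the end values of $p'$ differ by at least $K/4$. Pass to a subarc on which $p'$ sweeps exactly an interval of length $K/4$. There $\sin p'$ varies by at least $1-\cos(K/8)\ge K^2/130$, so $q'$ varies by more than $2\pi+\pi/3$. The image thus contains another arc of the original kind. Iterating and intersecting the nested preimages gives the orbit. ∎

The quantum system lives on the momentum lattice $x_n=x+n\hbar$, with $x=0$ in [4]. Let $X=\mathrm{diag}(x_n)$, and let $e^{iq}$ be the right shift on $\ell^2(\mathbb Z)$. The Floquet operator is
$$U=e^{-i\lambda\cos X}W,\qquad W=e^{B},\qquad B=-i\kappa\cos q,$$
where $\kappa=2\bar K$ and $\lambda=2\bar L$. Note that $L=\lambda\hbar$.

**Theorem.** *For every $A>0$ there are $\lambda_0,\hbar_0,\gamma_0>0$ with the following property. Fix $0\le\kappa\le A$, $\lambda\ge\lambda_0$ and $x\in\mathbb R$. Then for almost every $\hbar\in(0,\hbar_0)$:*

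*(a) $U$ has an orthonormal basis of eigenvectors, each satisfying $|\psi_n|\le C_\psi e^{-\gamma_0|n|/5}$.*

*(b) If the initial state $\psi$ decays faster than any power, then for every $r>0$*
$$\sup_{\nu\in\mathbb Z}\ \sum_n|n|^r\,|(U^\nu\psi)_n|^2<\infty .$$

There is no upper limit on $\lambda$, so for every $\kappa>0$ the theorem reaches into the regime of Proposition 1.

The proof uses Cramer's rule. Where the phases $\varphi_n=\lambda\cos x_n$ are nearly linear modulo $2\pi$, the model resembles the solvable linear rotor [10], and such stretches make the cofactors small. To bound the determinant from below, we move $x$ to a complex line free of zeros, an idea of Sorets and Spencer [11]. The final passage to localization follows Bourgain and Goldstein [12] and Bourgain and Jitomirskaya [13].

Below, $C$ and $c$ are positive constants depending only on $A$ unless stated otherwise. We write $\langle\cdot\rangle$ for the average over $x$, $T_\Lambda$ for the compression of a matrix to an interval $\Lambda$, and $z=e^{i\omega}$ with $0\le\omega<2\pi$. The norm
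$$|||T|||=\sum_k e^{2|k|}\sup_n|T(n+k,n)|$$
is submultiplicative. It dominates $\|e^gTe^{-g}\|$ whenever $g$ is a real sequence with $|g_{n+1}-g_n|\le1$.

We use two elementary facts. The first is *locality*. Take a product of boundedly many factors, each either diagonal and bounded by 1, or the exponential of a tridiagonal matrix with entries at most $b$. Alter the factors, within this class, only at distances greater than $R$ from a site $m$. Then the $m$th column changes by at most $e^{C(1+b)-R}$ in the norm $\sum_ne^{|n-m|}|\psi_n|$, because the power series agree up to order $R$. The same holds for rows.

The second follows from $e^{\pm iX}f(q)e^{\mp iX}=f(q\pm\hbar)$. Let $f$ be a combination of $\cos q$ and $\sin q$ with complex coefficients at most $b$, where $1\le b\le1/\hbar$. For $|y|\le1$,
$$e^{f}\cos(X+iy)\,e^{-f}=\cos(X+iy)-i\hbar f'(q)\sin(X+iy)+O(\hbar^2b^2)\tag{1}$$
in the norm $|||\cdot|||$.

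We begin with the cofactors.

**Proposition 2.** *There are $\gamma_0,\lambda_0,\hbar_0>0$, depending only on $A$, such that the following holds. If $\kappa\le A$, $\lambda\ge\lambda_0$, $\hbar\le\hbar_0$ and $\hbar/2\pi$ is irrational, there is $\gamma\in[\gamma_0,1]$ for which*
$$|\mathrm{adj}(U_\Lambda-z)(n,m)|\le \exp\big(\gamma|\Lambda|/100-\gamma|n-m|\big)\tag{2}$$
*on all sufficiently long intervals $\Lambda$, uniformly in $x,z,n,m$.*

Put $\Psi_\delta(T)=\frac12\log\det(T^*T+\delta^2)$, where $1/\delta$ is an integer. In terms of singular values, $\|\mathrm{adj}\,T\|\le e^{\Psi_\delta(T)}/\delta$. Mirsky's inequality gives
$$|\Psi_\delta(T)-\Psi_\delta(T')|\le\|T-T'\|_1/\delta,\tag{3}$$
with $\|\cdot\|_1$ the trace norm.

Divide $\Lambda$ into windows of length $\ell$. Let $Q$ be a unitary that preserves each window, and let $|g_{n+1}-g_n|\le1$. On the final incomplete window take $Q=1$ and $g$ constant. Set $\tilde U=QU_\Lambda Q^{-1}$ and $T=e^g\tilde Ue^{-g}$. Adjugates transform by conjugation, so
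$$|\mathrm{adj}(U_\Lambda-z)(n,m)|\le\delta^{-1}e^{2\ell}\exp\big[\Psi_\delta(T-z)-g_n+g_m\big].\tag{4}$$
We call
$$\sum_{n,m}|\tilde U(n,m)|\,|e^{g_n-g_m}-1|$$
the *cost* of $g$. It bounds $\|T-\tilde U\|_1$. We seek a weight $g$ whose growth is much larger than its cost.

**Lemma 1.** *If an $M\times M$ matrix $T$ is a contraction plus a matrix $E$, the average of $\Psi_\delta(T-z)$ over $|z|=1$ is at most $\delta M+\|E\|_1$.*

*Proof.* First let $T$ be a contraction. Put $k=1/\delta$ and $F(z)=\sum_{j<k}(1-j/k)z^jT^j$. Then $(1-zT)F=1-\delta\sum_{j=1}^kz^jT^j$. Hence the average of $F^*(|1-zT|^2+\delta^2)F$ is at most $1+2\delta$. The average of $\log|\det F|$ is nonnegative, since $F(0)=1$. Concavity of $\log\det$ gives the bound $\delta M$.

In general write $T=T_0P$, with $T_0$ a contraction and $P=\max(1,|T|)$. The function
$$w\mapsto\frac1{2\pi}\int\Psi_\delta(T_0P^w-e^{i\omega})\,d\omega-(\mathrm{Re}\,w)\log\det P$$
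is subharmonic, by the Cauchy–Binet formula. It is bounded above for $\mathrm{Re}\,w\ge0$, as one sees by factoring $P^w$ out on the right. On the imaginary axis it is at most $\delta M$. The Phragmén–Lindelöf principle gives the same bound at $w=1$. Finally, $\log\det P\le\|E\|_1$ by Mirsky's inequality. ∎

To pass from this average to a fixed $z$, call $(Q,g)$ *local* if three conditions hold:

- The length $\ell$, and the matrix by which $Q$ acts on each window, do not depend on $x,\lambda,\hbar$.
- The increments of $g$ in a window are continuous functions of the differences $\varphi_{n+1}-\varphi_n$ modulo $2\pi$ in that window.
- After compression to any block of consecutive windows, the cost is at most the sum over these windows of a continuous function $d$ of the same differences.

**Lemma 2.** *Fix $\delta$ and a compact family of local choices. If $\lambda_0$ is large, $\hbar_0$ is small and $\hbar/2\pi$ is irrational, then*
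$$\Psi_\delta(T-z)\le(2\delta+\langle d\rangle/\ell)\,|\Lambda|$$
*for all long $\Lambda$, uniformly in $x$ and $z$.*

*Proof.* Cut $\Lambda$ into blocks of $M$ sites, with $M$ a multiple of $\ell$. The entries of $T$ decay exponentially. By (3), we can fix $M$ so that removing the entries between blocks changes $\Psi_\delta$ by at most $\delta|\Lambda|/3$.

On one block, $\Psi_\delta(T-z)=h(\varphi+\omega)$, where $h$ is continuous on the $M$-torus and $\omega$ is added to every phase. Let $\bar h$ be its average over $\omega$. Lemma 1 gives $\bar h\le\delta M+\sum d$. For integers $k_j$,
$$\big\langle e^{i\sum_jk_j\varphi_j}\big\rangle=J_0\Big(\lambda\Big|\sum_jk_je^{ij\hbar}\Big|\Big).\tag{5}$$
If $\sum k_j\ne0$, this tends to zero as $\lambda\to\infty$ and $\hbar\to0$. Approximating $h$ by trigonometric polynomials, we get $\langle h(\varphi+\omega)-\bar h(\varphi)\rangle\le\delta M/3$, uniformly in $\omega$ and over the family. Unique ergodicity of the rotation by $M\hbar$ completes the proof. ∎

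*Proof of Proposition 2.* We treat $L\le L_1$ and $L\ge L_1$ separately. The first case determines $L_1\in(0,1]$.

*Small $L$.* Fix $\xi$ with $|\sin\xi|\ge1/2$, and put
$$b=-\frac{\kappa}{L\sin\xi},\qquad F=e^{ib\sin q},\qquad f_\tau=ib\sin q-(1-\tau)B .$$
The operator $Y(\tau)=e^{f_\tau}e^{-i\tau\lambda\cos X}e^{-f_0}$ satisfies $Y(0)=1$ and $Y(1)=FUF^{-1}$. By (1),
$$Y'=(-i\lambda\cos X+E)Y,\qquad E=B\Big(1-\frac{\sin X}{\sin\xi}\Big)+O(L+1/\lambda).$$
Since $|||E|||\le C$, we have $|||Y(1)Y(\tau)^{-1}|||\le C$. Duhamel's formula reads
$$FUF^{-1}-e^{-i\lambda\cos X}=\int_0^1Y(1)Y(\tau)^{-1}E\,e^{-i\tau\lambda\cos X}d\tau .$$
Restricted to the columns $m$ with $|x_m-\xi|\le\epsilon$, this difference has $|||\cdot|||$-norm at most $C(\epsilon+L+1/\lambda)$.

Take windows $I$ of length $\ell=\lfloor\epsilon/\hbar\rfloor$, and let $\xi$ be the value of $x_n$ at the center of $I$. If $|\sin\xi|\ge1/2$, let $Q=\exp(ib(\sin q)_I)$ on $I$, and give $g$ slope 1 on the middle quarter of $I$. Elsewhere let $Q=1$ and keep $g$ constant. About two thirds of the windows are used, so $g_n-g_m\ge(n-m)/10-C/\hbar$ for $n\ge m$.

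By locality, a column in the middle half of a used window costs at most $C(\epsilon+L+1/\lambda)+e^{C/L-\ell/4}$. For every other column, $g$ is constant within distance $\ell/8$, and the cost is at most $e^{C/L-\ell/8}$. Recall that $1/L=1/(\lambda\hbar)$. Choose $\epsilon$ and $L_1$ small, then $\lambda_0$ large and $\hbar_0$ small, so that the total cost of $\pm g$ is at most $10^{-8}|\Lambda|$.

Let $\delta=10^{-4}$. Lemma 2 with the trivial choice $Q=1$, $g=0$ gives $\Psi_\delta(U_\Lambda-z)\le2\delta|\Lambda|$. Unitary invariance and (3) then give $\Psi_\delta(T-z)\le3\delta|\Lambda|$. Applying (4) to $\pm g$ proves (2) with $\gamma=1/10$.

*Large $L$.* Put $\beta=L_1$ and
$$f(q)=\frac{i\kappa\sin(q-\beta/2)}{2\sin(\beta/2)} .$$
Then $f(q+\beta)-f(q)=-B$. For exactly linear phases this gives
$$e^{f}\,e^{-i(\theta+\beta n)}W\,e^{-f}=e^{-i(\theta+\beta n)},\tag{6}$$
which is diagonal.

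Let $\ell$ be even, and let $Q=\exp(f_I)$ on every window $I$. Then $|||\tilde U|||\le C$ independently of $\ell$. Define the *flux* of a window as the sum of $e^{|n-m|}|\tilde U(n,m)|$ over pairs $n,m$ on opposite sides of its midpoint. The pairs with $|n-m|>R$ contribute at most $CRe^{-R}$.

Suppose all phase differences in the window lie within $\epsilon'$ of $\beta$ modulo $2\pi$. By (6) and locality, each remaining entry is $O(e^{R-\ell/2}+\ell\epsilon')$. Choosing $R$, $\ell$ and $\epsilon'$ in this order makes the flux at most $1/200$. We call such a window a *barrier*.

Let $\chi\in[0,1]$ be a continuous function of the differences that vanishes except on barriers and equals 1 when all differences equal $\beta$. We claim that
$$\langle\chi\rangle\ge\rho>0\qquad\text{whenever }\lambda\hbar\ge L_1\text{ and }\hbar\le\hbar_0,\tag{7}$$
with $\rho$ and $\hbar_0$ depending only on $A$.

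Otherwise take a sequence with $\hbar\to0$ and $\langle\chi\rangle\to0$, along which each $\lambda\hbar^j$ converges in $[0,\infty]$. Let $j_*\in[1,\infty]$ be the first index with a finite limit, and call that limit $a$. Use the iterated differences $\Delta^j\varphi_0$, $0\le j<\ell$, as coordinates on the torus. By (5), the Fourier coefficients of their joint law are
$$J_0\Big(\lambda\Big|\sum_jk_j(e^{i\hbar}-1)^j\Big|\Big).$$
The first nonzero $k_j$ determines the limit of this expression. The law therefore converges to a product measure. Its factors are uniform for $j<j_*$, the arcsine law on $[-a,a]$ modulo $2\pi$ for $j=j_*$, and the point mass at zero for $j>j_*$.

If $j_*=1$ then $a\ge\beta$. So in every case the support contains a point with first difference $\beta$ and all higher differences zero. Thus $\langle\chi\rangle$ has a positive limit. This contradiction proves (7).

Now let $g$ jump by $\alpha\chi$ at the midpoint of each window, where $\alpha=\pm\rho/\langle\chi\rangle\in[-1,1]$. Since $|e^u-1|\le|u|e^{|u|}$, this is a local choice with $d=|\alpha|\chi/200$. Put $\gamma=\rho/\ell$. Unique ergodicity gives $g_n-g_m=\pm\gamma(n-m)+o(|\Lambda|)$.

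Apply Lemma 2 with $\delta\le\gamma/1000$, to the family $\kappa\in[0,A]$, $\alpha\in[-1,1]$. It gives $\Psi_\delta(T-z)\le0.007\gamma|\Lambda|$, and (4) yields (2). Take $\gamma_0=\min(1/10,\rho/\ell)$. ∎

We turn to the determinant. Define
$$D_\Lambda(\zeta)=\det\big(W-z\,\mathrm{diag}\,e^{i\lambda\cos(\zeta+n\hbar)}\big)_\Lambda .$$
This function is entire, and $|D_\Lambda(x)|=|\det(U_\Lambda-z)|$ for real $x$. Put
$$u_N(\zeta)=\max\Big(-1,\ \frac1{2N}\max_\Lambda\log|D_\Lambda(\zeta)|\Big),$$
where $\Lambda$ contains $[-N,N]$ and extends it by at most $\lceil2\pi/\hbar\rceil$ sites at each end. The function $u_N$ is periodic and subharmonic. It is bounded on $|\mathrm{Im}\,\zeta|\le1$, uniformly in $N$ and $z$.

**Proposition 3.** *Let $\eta>0$. If $\lambda_0$ is large and $\hbar_0$ is small in terms of $A$ and $\eta$, then $\langle u_N\rangle\ge-\eta$ for all large $N$, uniformly in $z$.*

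Put $y_0=\lambda^{-9/20}$ if $\lambda\le\hbar^{-7/4}$ (case I), and $y_0=\lambda^{-2/5}$ otherwise (case II). For $y\in[y_0,2y_0]$ set
$$t=\lambda\sinh y,\qquad\mu=\lambda\cosh y,\qquad s=t\hbar .$$
As $\lambda\to\infty$ and $\hbar\to0$, both $\lambda y^3$ and $\lambda/t^2$ tend to zero. Also $s\to0$ in case I and $s\to\infty$ in case II.

On the line $\zeta=x+iy$ the matrix in $D_\Lambda$ is $(W-e^{\mathcal A})_\Lambda$, where $\mathcal A=\mathrm{diag}(a_n)$ and
$$a_n=t\sin x_n+i(\omega+\mu\cos x_n).$$
As $y$ varies, $\mu$ sweeps an interval whose length tends to infinity. Fix $y$ so that both $\omega+\mu$ and $\omega-\mu$ are at distance at least 1 from $2\pi\mathbb Z$. Then
$$\mathrm{dist}(a_n,2\pi i\mathbb Z)\ge\tfrac14(1+t|\sin x_n|).\tag{8}$$
For $t|\sin x_n|\ge1$ this follows from the real part. Otherwise $\mu(1-|\cos x_n|)\le\mu/t^2\le1/2$, and it follows from the imaginary part.

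Call $\Lambda$ *admissible* if $x_n$ is within $\hbar$ of $\pi/2$ modulo $2\pi$ at both of its ends.

**Lemma 3.** *For large $\lambda_0$ and small $\hbar_0$, we have $D_\Lambda(x+iy)\ne0$ for every admissible $\Lambda$ and every complex $\kappa$ with $|\kappa|\le2A$.*

*Proof.* Suppose $\psi\neq0$ is supported in $\Lambda$ and satisfies $W\psi=e^{\mathcal A}\psi$ there.

*Case I.* Call a vector negligible if its norm is at most $e^{-c/\hbar}\|\psi\|$. Let $Z=\{n:|\sin x_n|\le1/2\}$. Let $w^-_n=e^{\mathrm{dist}(n,Z)}$ at the sites of $\Lambda$ with $\sin x_n<-1/2$. Let $w^+_n=e^{\mathrm{dist}(n,Z)}$ at all sites with $\sin x_n>1/2$. Set both weights equal to 1 elsewhere. Their logarithms are bounded and 1-Lipschitz, so
$$\|w^-\psi\|\le C\|w^-W\psi\|\le C\|\psi\|+Ce^{-t/2}\|w^-\psi\|,$$
$$\|w^+\psi\|\le\|\psi\|+e^{-t/2}\|w^+W\psi\|\le\|\psi\|+Ce^{-t/2}\|w^+\psi\|.$$
Hence $\|w^\pm\psi\|\le C\|\psi\|$, and $\psi$ is negligible where $|\cos x_n|\le1/2$.

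Split $\psi=\psi^++\psi^-$ according to the sign $\varsigma$ of $\cos x_n$. The cuts and the ends of $\Lambda$ lie where $\cos x_n=O(\hbar)$. Therefore $r=(W-e^{\mathcal A})\psi^\varsigma$ is negligible. Put
$$f_\tau=-\tau B-\frac{\varsigma\kappa}{s}\sin q,\qquad v(\tau)=e^{f_\tau}\big(e^{\tau\mathcal A}\psi^\varsigma+\tau r\big).$$
Then $v(1)=v(0)$. Formula (1) gives
$$v'-\mathcal Av=Ev+e^{f_\tau}(r-\tau\mathcal Ar),$$
$$E=\hbar\mu f_\tau'(q)\sin X+B(\varsigma\cos X-1)+O(s+\lambda/t^2).$$

We have $|||e^{\pm f_\tau}|||\le e^{C/s}$ and $\|e^{\pm\tau\mathcal A}\|\le e^t$, and the quantities $1/s$, $t$ and $\log\lambda$ are all $o(1/\hbar)$. So $e^{f_\tau}(r-\tau\mathcal Ar)$ is negligible. The part of $v$ where $\varsigma\cos x_n<-1/2$ is also negligible, since it lies at distance $c/\hbar$ from the support of $\psi^\varsigma$.

At the other sites $1-\varsigma\cos x_n\le2|\sin x_n|$. As $\|\hbar\mu f'_\tau\|\le C\lambda/t$, we obtain, up to negligible terms,
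$$\|Ev\|\le C(s+\lambda/t^2+1/t)\,\|(1+t|\sin X|)v\| .$$
On the other hand, Fourier expansion in $\tau$ and (8) give
$$\|v'-\mathcal Av\|_{L^2(0,1)}\ge\tfrac14\|(1+t|\sin X|)v\|_{L^2(0,1)} .$$
Thus $v$ is negligible in $L^2(0,1)$, and so is $\psi^\varsigma$. This holds for both signs, which contradicts $\psi\ne0$.

*Case II.* Suppose the lemma fails along a sequence with $\lambda\to\infty$ and $\hbar\to0$. Normalize and translate so that $|\psi_0|=\|\psi\|_\infty=1$. Along a subsequence $\kappa$ converges, $\psi$ converges pointwise, and each $e^{a_n}$ tends to some $V_n\in\mathbb C\cup\{\infty\}$. By (8), $V_n\ne1$. The limit satisfies $\psi_n=0$ if $V_n=\infty$, and $(W\psi)_n=V_n\psi_n$ otherwise. Admissibility ensures that sites outside $\Lambda$ have $V_n=\infty$.

If all $V_n=\infty$, or all $V_n=0$, then $\psi=0$ at once. Otherwise $\sin x_0\to0$, and $|\mathrm{Re}(a_{n+1}-a_n)|\to\infty$ because $s\to\infty$. After a translation and possibly a reflection, $V_n=0$ for $n<0$ and $V_n=\infty$ for $n>0$. So $\psi$ is supported in $n\le0$, and $W\psi$ in $n\ge0$.

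Use the Wiener–Hopf factorization $W=W_+W_-$, with $W_\pm=\exp(-i\kappa e^{\pm iq}/2)$. In the identity $W_-\psi=W_+^{-1}W\psi$, the left side is supported in $n\le0$ and the right side in $n\ge0$. Hence both are supported at $0$, where they equal $\psi_0$ and $(W\psi)_0$. Since $V_0\ne1$, these equal values must vanish. Thus $W_-\psi=0$ and $\psi=0$, a contradiction. ∎

*Proof of Proposition 3.* Let $\Lambda$ be long and admissible. Put
$$\Sigma=\sum_{n\in\Lambda}t\max(\sin x_n,0),\qquad\epsilon=t^{-1/2}+\hbar^{1/2}.$$
Multiply $(W-e^{\mathcal A})_\Lambda$ on the left by $\exp(-B_I)$ on each maximal interval $I\subset\Lambda$ where $\sin x_n\le-\epsilon$. These factors have determinant 1. The rows of the product are of three kinds:

- If $\sin x_n\le-3\epsilon$, the row has norm at most $1+C\epsilon$, by locality.
- If $\sin x_n\ge3\epsilon$, it has norm at most $(1+C\epsilon)e^{t\sin x_n}$.
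- The remaining $O(\epsilon|\Lambda|)$ rows have norm at most $C\max(1,e^{t\sin x_n})$.

Hadamard's inequality gives $\log|D_\Lambda|\le\Sigma+C\epsilon|\Lambda|$ for complex $|\kappa|\le2A$. At $\kappa=0$ we have $D_\Lambda=\prod(1-e^{a_n})$, and (8) gives $\log|D_\Lambda|\ge\Sigma-C\epsilon|\Lambda|$.

By Lemma 3, the function $\Sigma+C\epsilon|\Lambda|-\log|D_\Lambda|$ is nonnegative and harmonic in $|\kappa|<2A$. Harnack's inequality extends the lower bound, with a larger $C$, to $|\kappa|\le A$. For each $x$, one of the intervals defining $u_N$ is admissible. Hence, as $N\to\infty$,
$$\langle u_N(\cdot+iy)\rangle\ge(\lambda/\pi)\sinh y-C\epsilon-o(1).$$

For real $\kappa$ the rows of $W$ have norm 1, so Hadamard's inequality also gives
$$\langle u_N(\cdot+2iy)\rangle\le(\lambda/\pi)\sinh2y+C/t+o(1).$$
The horizontal mean of a periodic subharmonic function is convex in the height. Therefore
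$$\langle u_N\rangle\ge2\langle u_N(\cdot+iy)\rangle-\langle u_N(\cdot+2iy)\rangle\ge-C(\lambda y^3+\epsilon)-o(1).$$
This proves the proposition. ∎

Now fix $\eta=\gamma_0/400$. Call $\hbar$ *Diophantine* if $\mathrm{dist}(k\hbar/2\pi,\mathbb Z)\ge c_\hbar k^{-2}$ for some $c_\hbar>0$ and all $k\ge1$. Almost every $\hbar$ is Diophantine, and so are the golden-tail values used in [4].

We quote a large deviation estimate from [12, proof of Lemma 1.1] and [6, Ch. 5]. Let $u$ be periodic, subharmonic and bounded in a strip, and let $\hbar$ be Diophantine. For large $R$, the average of $u(x+j\hbar)$ over $1\le j\le R$ is within $\eta$ of $\langle u\rangle$, outside a set of $x$ of measure $e^{-R^\sigma}$. Here $\sigma>0$, and the threshold for $R$ depends only on $\hbar$, $\eta$, the strip and the bound.

Let $\Delta_N(x,z)$ be the maximum of $|\det(U_\Lambda-z)|$ over intervals whose ends lie within $N/10$ of $\pm N$. Shifting $x$ by $j\hbar$ shifts the interval by $j$. Taking $u=u_N$ and $R=\lfloor\sqrt N\rfloor$, and decreasing $\sigma$, we obtain
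$$\mathrm{mes}\{x:\Delta_N(x,z)<e^{-\gamma_0N/100}\}\le e^{-N^\sigma}\tag{9}$$
for large $N$, uniformly in $z$.

Call a site $j$ *regular* at scale $N$ if $\Delta_N(x_j,z)\ge e^{-\gamma_0N/50}$. By (2), there is then an interval $\Lambda$ with ends within $N/10$ of $j\pm N$ such that
$$|(U_\Lambda-z)^{-1}(n,m)|\le e^{\gamma N/20-\gamma|n-m|}.\tag{10}$$
Estimates (9) and (10) hold for **every** Diophantine $\hbar\le\hbar_0$ and every quasi-energy.

*Proof of the Theorem.* Fix $\kappa,\lambda,x$, and let $\hbar$ be Diophantine. Suppose $U\psi=z\psi$ and $|\psi_n|\le1+|n|$. If $j$ is regular, restrict this equation to $\Lambda$ and apply (10). For $|m-j|\le N/2$, all sites outside $\Lambda$ are at distance at least $0.4N$ from $m$. So, for large $N$,
$$|\psi_m|\le e^{-\gamma N/10}\sup_k e^{-\gamma|m-k|/2}|\psi_k| .\tag{11}$$

We use the standard bounds for semi-algebraic sets in a fixed number of variables [14]. A set defined by polynomials of total degree $D$ has projections and boundary of degree at most $D^C$, and has at most $D^C$ components. A plane curve of degree $D$ splits into at most $D^C$ points, vertical segments and smooth monotone graphs.

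To apply these bounds, replace the factors $e^{-i\lambda\cos(\xi+n\hbar)}$, for $|n|$ up to a fixed power of $N$, by polynomials in $(\xi,\hbar)\in[0,2\pi]\times[0,1]$. Degree $N^C$ suffices for an error $e^{-N^2}$. This changes $\Delta_N$ by at most $C^Ne^{-N^2}$.

*Step 1: an approximate eigenvector near the origin.* By (9), the set of $\xi$ where the approximated $\Delta_N$ exceeds $2e^{-\gamma_0N/50}$ has measure at least $\pi$. It has at most $N^C$ components, so it contains an interval of length $N^{-C}$. By the Diophantine condition, any $N^{C'}$ consecutive sites therefore include a regular one.

Apply this at scale $N^2$. With $N_1=N^{C_1}$, there are sites $j_\pm\in\pm[N_1,2N_1]$ that are regular at that scale. Assume that
$$\max_{|k|\le N}|\psi_k|\ge e^{-N}.\tag{12}$$
By (11), $\psi$ is $O(e^{-cN^2})$ within $N^2/2$ of $j_\pm$. Restrict $\psi$ to $[j_-,j_+]$ and normalize. This gives a unit vector $\phi$, supported in $J=[-2N_1,2N_1]$, with
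$$\|(U-z)\phi\|\le\varepsilon:=e^{-N^{3/2}} .$$
Equivalently, the nonnegative matrix $2-\bar zU_J-zU_J^*$ has an eigenvalue at most $\varepsilon^2$.

*Step 2: removal of resonant $\hbar$.* Let $\mathcal S_N$ consist of the pairs $(\hbar,\xi)$ for which there are $|z|=1$ and $r\in[-2\varepsilon^2,2\varepsilon^2]$ with
$$\det(2-\bar zU_J-zU_J^*-r)=0,\qquad\Delta_N(\xi,z)\le2e^{-\gamma_0N/50}.$$
Both conditions use the polynomial approximations, and $U_J$ is taken at the fixed $x$. The set $\mathcal S_N$ is semi-algebraic of degree $N^C$.

Each $z$ that occurs here has a unit vector $\phi$ supported in $J$ with $\|(U-z)\phi\|\le2\varepsilon$. For two such pairs, unitarity gives $|z-z'|\,|(\phi,\phi')|\le6\varepsilon$. Any $|J|+1$ of these vectors are linearly dependent, so the values of $z$ are covered by $|J|$ arcs of radius $6|J|\varepsilon$. Moving $z$ within an arc changes $\Delta_N$ by at most $C^N\varepsilon$. By (9), the section of $\mathcal S_N$ over a Diophantine $\hbar$ has measure at most $|J|e^{-N^\sigma}$ for large $N$.

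Let $R=N^{C_2}$. Consider the $\hbar$ whose section has measure less than $R^{-2}$ and contains $x_n$ modulo $2\pi$ for some $R\le|n|\le5R$. We bound their measure by a variant of [12, Lemma 6.1].

Such an $x_n$ is within $R^{-2}$ of a boundary point of the section. Apart from finitely many $\hbar$, these boundary points lie on $N^C$ smooth monotone graphs $\xi=f(\hbar)$. We may assume that $|f'|-R/2$ has constant sign on each graph.

- If $|f'|\ge R/2$, the domain of $f$ has length at most $4\pi/R$.
- Otherwise $n\hbar-f(\hbar)$ is monotone, with derivative comparable to $n$. Each $n$ then excludes a set of measure $O(R^{-2})$.

The total is at most $N^C/R$, which is summable once $C_2$ is large. By the Borel–Cantelli lemma, for almost every $\hbar$ and all large $N$, condition (12) implies that every site with $R\le|n|\le5R$ is regular at scale $N$.

*Step 3: exponential decay.* Let $2R\le|n|\le3R$, and put $\Xi=\sup_me^{-\gamma|m-n|/2}|\psi_m|$. All sites with $|m-n|\le|n|/2$ are regular. By (11), their terms in this supremum are at most $e^{-\gamma N/10}\Xi$. The supremum is therefore determined by the other sites, and $|\psi_n|\le\Xi\le e^{-\gamma|n|/5}$.

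Condition (12) persists as $N$ increases. So for all $N$ beyond a threshold independent of $\psi$ and $z$, it implies
$$|\psi_n|\le e^{-\gamma_0|n|/5}\qquad\text{for all }|n|\ge2N^{C_2}.\tag{13}$$

Let $\sigma_{nk}$ be the spectral measures of $U$, and put $\sigma_*=\sum_n(1+|n|)^{-2}\sigma_{nn}$. For $\sigma_*$-almost every $z$, the sequence $\psi_n=d\sigma_{nk}/d\sigma_*$ solves $U\psi=z\psi$. It is bounded by $(1+|n|)(1+|k|)$ and is nonzero for some $k$. After rescaling it satisfies (12) for large $N$, so (13) makes $z$ an eigenvalue. There are only countably many eigenvalues, so the spectrum is pure point. This proves (a).

*Step 4: dynamics.* In an orthonormal eigenbasis, let $\mathcal E_N$ be the set of vectors satisfying (12). By (13) and Bessel's inequality, $\#\mathcal E_N\le10N^{C_2}$ for large $N$. For $|k|\le N$ and $|n|\ge2N^{C_2}$, it follows that
$$\sup_\nu|U^\nu(n,k)|\le\#\mathcal E_N\,e^{-\gamma_0|n|/5}+\sum_{N'\ge N}\#\mathcal E_{N'+1}\,e^{-N'}\le e^{-N/2}.$$
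For an initial state $\psi$ we therefore have
$$|(U^\nu\psi)_n|\le e^{-N/2}\|\psi\|_{\ell^1}+\|\mathbf 1_{|k|>N}\psi\| .$$
Taking $N=\lfloor(|n|/2)^{1/C_2}\rfloor$ proves (b). ∎

Satija and Prosen observed large peaks of the localization length at the classical transitions. The theorem shows that, at fixed $\bar K$ and for the parameters it covers, the decay length of the eigenstates never exceeds $5/\gamma_0$ lattice sites, however small $\hbar$ or large $L$ may be. They also suggested cantori as the cause of localization. For large $L$ our proof uses no classical invariant set. Its barriers are stretches of nearly linear quantum phase, and by (7) their density stays positive after all classical barriers have disappeared.

The constants are not explicit, since two steps use compactness. The limit $\hbar\to0$ with $K$ itself fixed, the range $L>K$ below the threshold, and the symmetric line $K=L$ are not covered. For the particular golden-tail values of $\hbar$ we obtain the Green's function estimates (9) and (10), but not statements (a) and (b).

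---

[1] S. Fishman, D. R. Grempel and R. E. Prange, Phys. Rev. Lett. **49**, 509 (1982).

[2] R. Lima and D. Shepelyansky, Phys. Rev. Lett. **67**, 1377 (1991).

[3] R. Artuso, F. Borgonovi, I. Guarneri, L. Rebuzzini and G. Casati, Phys. Rev. Lett. **69**, 3302 (1992).

[4] I. I. Satija and T. Prosen, arXiv:nlin/0107004 (2001).

[5] J. Bourgain, Ann. of Math. **156**, 249 (2002).

[6] J. Bourgain, *Green's Function Estimates for Lattice Schrödinger Operators and Applications* (Princeton University Press, 2005).

[7] W. Jian, J. Shi and X. Yuan, arXiv:2002.08773 (2020).

[8] Y. Shi and L. Wen, arXiv:2611.18320 (2026).

[9] W. Jian, Y. Shi and D. Yan, arXiv:2612.36474 (2026).

[10] D. R. Grempel, S. Fishman and R. E. Prange, Phys. Rev. Lett. **49**, 833 (1982).

[11] E. Sorets and T. Spencer, Commun. Math. Phys. **142**, 543 (1991).

[12] J. Bourgain and M. Goldstein, Ann. of Math. **152**, 835 (2000).

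[13] J. Bourgain and S. Jitomirskaya, in *Geometric Aspects of Functional Analysis*, Lecture Notes in Math. **1745**, 67 (Springer, 2000).

[14] S. Basu, R. Pollack and M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed. (Springer, 2006).
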